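\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\dot{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dj}{\dot{\Delta}_j}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\pf}{\noindent{\bf Proof.}\; }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{A short proof of ill-posedness for the stationary Navier--Stokes equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

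\noindent\hrulefill

{\bf Abstract:} Li, Yu and Zhu proved that the stationary Navier--Stokes equations in $\R^d$ are ill-posed from $\B^{-2}_{d,q}$ to $\PP\B^0_{d,q}$ when $d\geq4$ and $1\leq q<\frac d2$. We give a short proof in which the velocity is written down explicitly and the force is read off from the equation. It needs no existence or regularity theory, and its only tools are the inequalities of Bernstein and Hausdorff--Young. The proof works for every $d\geq3$. It shows that, as the forces tend to zero, the norms of the solutions can tend to any prescribed value in $(0,\infty]$.

{\bf Keywords:} Stationary Navier--Stokes equations, Besov spaces, Ill-posedness, Norm inflation

{\bf MSC (2020):} 35Q30; 35R25; 42B37

\noindent\hrulefill

\section{Introduction}

A steady viscous incompressible flow in $\R^d$, $d\geq3$, driven by a given force $f$, is governed by
\begin{equation}\tag{SNS}
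\begin{cases}
-\Delta u+u\cdot\nabla u+\nabla\Pi=f,\\
\D u=0,
\end{cases}
\end{equation}
where $u=(u^{(1)},\dots,u^{(d)})$ is the velocity and $\Pi$ is the pressure. The system is called \emph{well-posed from $E$ to $S$} if there are $\varepsilon,\rho>0$ such that every force with $\|f\|_E<\varepsilon$ has exactly one solution with $\|u\|_S<\rho$, and this solution depends continuously on $f$. Otherwise it is called \emph{ill-posed}. We study the scaling invariant pairs
$$E=\B^{-3+\frac dp}_{p,q},\qquad S=\PP\B^{-1+\frac dp}_{p,q},$$
where $\PP=\mathrm{Id}+\nabla(-\Delta)^{-1}\D$ is the Leray projection.

\subsection{Known Well/Ill-posedness (WP/IP) results}

For the evolution problem, ill-posedness in $\B^{-1}_{\infty,q}$ is due to Bourgain--Pavlovi\'c \cite{BP}, Yoneda \cite{Yon} and Wang \cite{Wang}. Their proofs rely on the transfer of two high frequencies to a low one. For (SNS), Chen \cite{Chen} constructed small solutions in $L^d$. In the Besov scale, Kaneko--Kozono--Shimizu and Tsurumi proved the following.

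\begin{theorem}[see \cite{KKS}]\label{kks}
If $1\leq p<d$ and $1\leq q\leq\infty$, then {\rm(SNS)} is well-posed from $E$ to $S$.
\end{theorem}

\begin{theorem}[see \cite{Tsu}]\label{tsu}
If $d<p\leq\infty$ and $1\leq q\leq\infty$, or if $p=d$ and $2<q\leq\infty$, then {\rm(SNS)} is ill-posed from $E$ to $S$.
\end{theorem}

Tsurumi asked what happens for $p=d$ and $1\leq q\leq2$. Li, Yu and Zhu \cite{LYZ} observed that well-posedness holds for $q=2$ and $d=3,4$. Their main theorem then completed the answer for $d\geq4$.

\begin{theorem}[see \cite{LYZ}]\label{lyz}
Let $d\geq4$ and $1\leq q<\frac d2$. There are forces $f_n\to0$ in $\B^{-2}_{d,q}$ with corresponding solutions $u_n\in\PP\B^0_{d,q}$ such that $\lim_{n\to\infty}\|u_n\|_{\B^0_{d,q}}>0$.
\end{theorem}

Since then, Fujii has proved ill-posedness in the plane \cite{F1,F2} and non-uniqueness in critical spaces \cite{F3,F4}. Fujii and Tsurumi \cite{FT} obtained asymptotic instability for the forced evolution problem in the range of Theorem \ref{tsu}. They left aside the case $p=d$, $q\leq2$, noting the complexity that the method of \cite{LYZ} would add. The purpose of this paper is to prove Theorem \ref{lyz} by a simpler method.

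\subsection{New Results}

For a matrix field $F$ let $(\D F)^{(k)}=\sum_i\pa_iF_{ik}$, and put
$$\cT F=-\PP(-\Delta)^{-1}\D F,\qquad \cB(u,v)=\cT(u\otimes v),\qquad g=\PP(-\Delta)^{-1}f.$$
After the pressure is eliminated, (SNS) becomes
\begin{equation}\tag{rSNS}
u=\cB(u,u)+g.
\end{equation}
Conversely, a divergence-free pair $(u,g)$ satisfying (rSNS) solves (SNS) with $f=-\Delta g$ and $\Pi=(-\Delta)^{-1}\D\D(u\otimes u)$, and then $\|f\|_{\B^{-2}_{d,q}}\approx\|g\|_{\B^0_{d,q}}$. In \cite{LYZ} the form $\cB$ has the opposite sign. The substitution $(u,g)\mapsto(-u,-g)$ passes from one convention to the other.

We state two results. The first follows at once from a known embedding, and is included to show that the threshold $\frac d2$ cannot be raised when $d=3,4$. The second is our main result.

\begin{theorem}\label{wp}
Let $d=3,4$ and $\frac d2\leq q\leq2$. Then {\rm(SNS)} is well-posed from $\B^{-2}_{d,q}$ to $\PP\B^0_{d,q}$.
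\end{theorem}

\begin{theorem}\label{main}
Let $d\geq3$, $1\leq q<\frac d2$ and $0<L\leq\infty$. There are real, smooth, divergence-free fields $u_n,g_n\in\B^0_{d,q}(\R^d)$ such that $u_n=\cB(u_n,u_n)+g_n$ and
$$\lim_{n\to\infty}\|g_n\|_{\B^0_{d,q}}=0,\qquad \lim_{n\to\infty}\|u_n\|_{\B^0_{d,q}}=L.$$
\end{theorem}

\begin{remark}
Theorem \ref{main} contains Theorem \ref{lyz}. Taking $L=\rho/2$ excludes well-posedness for every radius $\rho$, and taking $L=\infty$ gives norm inflation.
\end{remark}

\begin{remark}
Table \ref{tab} shows the resulting classification. The case $p=d=3$, $q<2$ is listed as unknown in the arXiv version of \cite{LYZ}. All our comparisons are with that version, and we claim no priority for this case.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|l|}\hline
$d$ & $p$ & $q$ & From $E$ to $S$\\\hline
$d\geq3$ & $[1,d)$ & $[1,\infty]$ & WP, Theorem \ref{kks}\\\hline
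$d\geq3$ & $(d,\infty]$ & $[1,\infty]$ & IP, Theorem \ref{tsu}\\\hline
$d\geq3$ & $d$ & $(2,\infty]$ & IP, Theorem \ref{tsu}\\\hline
$d=3,4$ & $d$ & $[d/2,2]$ & WP, Theorem \ref{wp}\\\hline
$d\geq3$ & $d$ & $[1,d/2)$ & IP, Theorems \ref{lyz} and \ref{main}\\\hline
\end{tabular}
\caption{The critical Besov scale}\label{tab}
\end{table}

\subsection{Main Ideas}

We keep the basic count of \cite{LYZ}, whose construction was inspired by Wang \cite{Wang} and by Iwabuchi and Ogawa. If one fast oscillation carries bumps of $n$ different dyadic sizes, then it has norm about $n^{1/d}$, while its self-interaction fills $n$ dyadic blocks and has norm about $n^{1/q}$. The second number is much larger than the square of the first exactly when $q<\frac d2$.

In \cite{LYZ} the datum $g$ is chosen first. One must then solve (rSNS), prove that the solution belongs to $\B^0_{d,q}$, and estimate a cubic remainder. The lower bound for $\cB(g,g)$ uses far-apart anisotropic bumps, a divergence corrector, and tail estimates between different bumps. Two changes make all of these steps unnecessary.

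\medskip\noindent{\bf The velocity is chosen first.} Let $a$ be divergence-free with $a^{(3)}=0$, and set
$$w=\sqrt2\cos(\lambda x_3)\,a,\qquad v=\cB(a,a),\qquad u=\delta w+\delta^2v.$$
The non-oscillating part of $w\otimes w$ is $a\otimes a$. Hence the term $\delta^2v$ cancels in the datum:
$$g:=u-\cB(u,u)=\delta w-\delta^4\cB(v,v)+O(\lambda^{-1}).$$
It remains only to estimate $a$, $v$ and $\cB(v,v)$, none of which depends on $\lambda$.

\medskip\noindent{\bf All bumps are centred at the origin.} The stream function of $a$ can then have a nonnegative Fourier transform, and the Fourier transform of $\pa_3v^{(3)}$ turns out to have one sign. In the lower bound for $v$, the interactions between different bumps can therefore be discarded.

\medskip
Several ingredients come from earlier work. Waves of the form $w$ go back to Tsurumi \cite{Tsu}. Producing a stress by a fast oscillation is the basic step of convex integration \cite{DS}. Defining the force through the equation is a familiar device in non-uniqueness proofs; see \cite{F4}, which follows Golovkin. Fourier positivity is used for lower bounds in \cite{F1}, among other places. Our upper bounds use a majorizing kernel, as in Le Jan--Sznitman \cite{LS} and Bhattacharya et al.\ \cite{Bha}.

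We close the introduction with the proof of Theorem \ref{wp}, which is independent of the main argument. It is the proof given in \cite{LYZ} for $q=2$, with a sharper embedding.

\medskip\noindent{\bf Proof of Theorem \ref{wp}.}\; Jawerth's theorem \cite{Jaw} gives $L^r\hookrightarrow\B^{d/p-d/r}_{p,r}$ for $1<r<p<\infty$. Also $\B^0_{d,2}\hookrightarrow L^d$, see \cite{BCD}. Thus, for $\frac d2\leq q\leq2$,
$$\|\cB(u,v)\|_{\B^0_{d,q}}\leq C\|u\otimes v\|_{\B^{-1}_{d,d/2}}\leq C\|u\otimes v\|_{L^{d/2}}\leq K\|u\|_{\B^0_{d,q}}\|v\|_{\B^0_{d,q}}$$
for some constant $K$. If $\|g\|_{\B^0_{d,q}}\leq\frac1{8K}$, the map $u\mapsto\cB(u,u)+g$ sends the closed ball of radius $\frac1{4K}$ in $\PP\B^0_{d,q}$ into its interior and is $\frac12$-Lipschitz there. Its unique fixed point is a $2$-Lipschitz function of $g$. \eop

\section{Preliminaries}

We write $\widehat h(\xi)=\int_{\R^d}e^{-ix\cdot\xi}h(x)\dd x$, denote the inverse transform by $\check h$, and call the support of $\widehat h$ the \emph{spectrum} of $h$. Positive constants $c$ and $C$ depend only on $d$, $q$ and the function $\varphi$ below.

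Fix a smooth radial function $\varphi:\R^d\to[0,1]$, supported in $\{\frac34\leq|\xi|\leq\frac83\}$ and equal to $1$ on $\{\frac43\leq|\xi|\leq\frac32\}$, such that $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\neq0$. Put $\Dj=\varphi(2^{-j}D)$. As in \cite{BCD}, the space $\B^s_{p,q}$ consists of those $h\in\mathcal S'_h$ for which
$$\|h\|_{\B^s_{p,q}}=\big\|\big(2^{js}\|\Dj h\|_{L^p}\big)_{j\in\mathbb Z}\big\|_{\ell^q}<\infty.$$
Here $\mathcal S'_h$ is the space of tempered distributions whose low-frequency cut-offs tend to zero uniformly. It contains $L^2$.

The operator $\cT$ takes real matrix fields to real divergence-free fields, and
\begin{equation}\label{symbol}
\widehat{\cT F}(\xi)=-\frac{i}{|\xi|^2}\Big(\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\widehat F(\xi)^{\mathsf T}\xi,
\qquad\text{so}\qquad |\widehat{\cT F}(\xi)|\leq\frac{|\widehat F(\xi)|}{|\xi|}.
\end{equation}
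Every vector field in our construction lies in $L^2$ and has compact spectrum. Such fields are smooth and belong to $L^p$ for $2\leq p\leq\infty$. This class is preserved by $\cB$, because $\widehat{u\otimes v}$ is then bounded with compact support and $|\xi|^{-1}\in L^2_{\rm loc}$ for $d\geq3$.

The symbol of $\cT$ is homogeneous of degree $-1$ and smooth away from the origin. Bernstein's inequalities \cite[Lemmas 2.1 and 2.2]{BCD} therefore give
\begin{equation}\label{bern}
\|\nabla\Dj h\|_{L^\infty}\leq C2^{2j}\|\Dj h\|_{L^d},\qquad \|\Dj\cT F\|_{L^d}\leq C2^{-j}\|\Dj F\|_{L^d}.
\end{equation}
If $h$ and $F$ have spectrum in $\{\lambda/2\leq|\xi|\leq3\lambda\}$, only boundedly many of their blocks are nonzero, all with $2^j\approx\lambda$. In that case
\begin{equation}\label{annulus}
\|h\|_{\B^0_{d,1}}\leq C\|h\|_{L^d},\qquad \|\cT F\|_{\B^0_{d,1}}\leq C\lambda^{-1}\|F\|_{L^d}.
\end{equation}

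\begin{lemma}\label{major}
Let $d\geq3$ and $m(\xi)=\min\{|\xi|^{-1},|\xi|^{1-d}\}$.
\begin{enumerate}
\item[\rm(i)] If $|\widehat u|\leq m$ and $|\widehat v|\leq m$, then $|\widehat{\cB(u,v)}|\leq Cm$.
\item[\rm(ii)] If $|\widehat h|\leq m$ and $h$ has spectrum in $\{|\xi|\leq2^N\}$ for an integer $N\geq1$, then $\|h\|_{\B^0_{d,q}}\leq CN^{1/q}$ for $1\leq q<\infty$.
\end{enumerate}
\end{lemma}
\pf (i) Since $d\geq3$, we have $m\in L^2$, so $m*m$ is bounded. By rotation and scaling,
$$m*m(\xi)\leq\int_{\R^d}|\eta|^{1-d}|\xi-\eta|^{1-d}\dd\eta=C|\xi|^{2-d},$$
where the integral converges because $d-1<d<2d-2$. Hence $m*m\leq C\min\{1,|\xi|^{2-d}\}=C|\xi|m$, and (i) follows from \eqref{symbol}.

(ii) We have $\Dj h=0$ for $j>N$. For $j\leq N$, the Hausdorff--Young inequality gives
$$\|\Dj h\|_{L^d}\leq C\|\varphi(2^{-j}\cdot)m\|_{L^{d/(d-1)}}\leq C2^{j(d-1)}\min\{2^{-j},2^{j(1-d)}\}=C\min\{2^{j(d-2)},1\}.$$
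Taking the $\ell^q$ norm proves (ii). \eop

\section{Proof of Theorem \ref{main}}

\subsection{Construction of the profile}

For $n\geq1$ define
$$\psi_n(x)=\sum_{k=1}^n\check\varphi(2^kx),\qquad a_n=(-\pa_2\psi_n,\pa_1\psi_n,0,\dots,0),\qquad v_n=\cB(a_n,a_n).$$
The fields $a_n$ and $v_n$ are real and divergence-free. With $\xi^\perp=(-\xi_2,\xi_1,0,\dots,0)$, we have
\begin{equation}\label{hat}
\widehat{a_n}(\xi)=i\xi^\perp\widehat{\psi_n}(\xi),\qquad \widehat{\psi_n}(\xi)=\sum_{k=1}^n2^{-kd}\varphi(2^{-k}\xi)\geq0.
\end{equation}

\begin{lemma}\label{upper}
We have $\|a_n\|_{L^d}\leq Cn^{1/d}$ and $\|v_n\|_{\B^0_{d,q}}+\|\cB(v_n,v_n)\|_{\B^0_{d,q}}\leq Cn^{1/q}$.
\end{lemma}
\pf Since $|\nabla\check\varphi(x)|\leq C\min\{1,|x|^{-2}\}$,
$$|a_n(x)|\leq C\sum_{k=1}^n\min\{2^k,2^{-k}|x|^{-2}\}\leq C\min\{2^n,|x|^{-1},|x|^{-2}\},$$
where the bound $|x|^{-1}$ comes from splitting the sum at $2^k=|x|^{-1}$. Using the three bounds on $\{|x|\leq2^{-n}\}$, $\{2^{-n}<|x|\leq1\}$ and $\{|x|>1\}$ respectively, we get $\|a_n\|_{L^d}^d\leq Cn$.

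By \eqref{hat}, $a_n$ has spectrum in $\{1\leq|\xi|\leq2^{n+2}\}$ and $|\widehat{a_n}|\leq C|\xi|^{1-d}$, so $|\widehat{a_n}|\leq Cm$. Two applications of Lemma \ref{major}(i) bound the Fourier transforms of $v_n$ and $\cB(v_n,v_n)$ by $Cm$. Their spectra lie in $\{|\xi|\leq2^{n+3}\}$ and $\{|\xi|\leq2^{n+4}\}$ respectively, so Lemma \ref{major}(ii) applies. \eop

\begin{proposition}\label{lower}
We have $\|v_n\|_{\B^0_{d,q}}\geq cn^{1/q}$.
\end{proposition}
\pf Because $a_n^{(3)}=0$, only the term $\xi\otimes\xi$ in \eqref{symbol} contributes to the third component of $v_n$. From \eqref{hat} and the identity $\xi\cdot(\xi-\eta)^\perp=-\xi\cdot\eta^\perp$, we obtain
\begin{align*}
\widehat{v_n^{(3)}}(\xi)&=\frac{i\xi_3}{(2\pi)^d|\xi|^4}\int_{\R^d}\big(\xi\cdot\widehat{a_n}(\eta)\big)\big(\xi\cdot\widehat{a_n}(\xi-\eta)\big)\dd\eta\\
&=\frac{i\xi_3}{(2\pi)^d|\xi|^4}\int_{\R^d}(\xi\cdot\eta^\perp)^2\,\widehat{\psi_n}(\eta)\widehat{\psi_n}(\xi-\eta)\dd\eta.
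\end{align*}
Fourier inversion at $x=0$ gives
$$-\pa_3\Dj v_n^{(3)}(0)=\iint Q(\xi,\eta)\,\varphi(2^{-j}\xi)\widehat{\psi_n}(\eta)\widehat{\psi_n}(\xi-\eta)\dd\eta\dd\xi,
\qquad Q(\xi,\eta)=\frac{\xi_3^2\,(\xi\cdot\eta^\perp)^2}{(2\pi)^{2d}|\xi|^4}.$$
The function $Q$ is homogeneous of degree $2$ and positive almost everywhere. For $1\leq j\leq n$ we have $\widehat{\psi_n}\geq2^{-jd}\varphi(2^{-j}\cdot)\geq0$. Rescaling $(\xi,\eta)$ by $2^j$, we find
$$-\pa_3\Dj v_n^{(3)}(0)\geq2^{2j}\iint Q(\xi,\eta)\,\varphi(\xi)\varphi(\eta)\varphi(\xi-\eta)\dd\eta\dd\xi=c\,2^{2j}.$$
Here $c>0$, since the three cut-offs equal $1$ near any pair with $|\xi|=|\eta|=|\xi-\eta|=\frac75$. By \eqref{bern}, $\|\Dj v_n\|_{L^d}\geq c$ for $1\leq j\leq n$, which proves the claim. \eop

\subsection{Construction of the solution and the force}

\noindent{\bf Proof of Theorem \ref{main}.}\; Let $L_n=L$ if $L<\infty$, and $L_n=\log(n+1)$ if $L=\infty$. By Lemma \ref{upper} and Proposition \ref{lower}, there is $\delta_n>0$ with
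\begin{equation}\label{delta}
\delta_n^2\|v_n\|_{\B^0_{d,q}}=L_n,\qquad \delta_n^2\leq CL_nn^{-1/q}.
\end{equation}
For a number $\lambda\geq2^{n+5}$ to be chosen below, set
$$w_n=\sqrt2\cos(\lambda x_3)\,a_n,\qquad u_n=\delta_nw_n+\delta_n^2v_n,\qquad g_n=u_n-\cB(u_n,u_n).$$
Since $\D a_n=0$ and $a_n^{(3)}=0$, we have $\D w_n=0$. Thus $u_n$ and $g_n$ are real, smooth and divergence-free, and they satisfy (rSNS) by definition.

The identity $2\cos^2t=1+\cos2t$ gives $u_n\otimes u_n=\delta_n^2\,a_n\otimes a_n+\delta_n^4\,v_n\otimes v_n+H_n$, where
$$H_n=\delta_n^2\cos(2\lambda x_3)\,a_n\otimes a_n+\sqrt2\,\delta_n^3\cos(\lambda x_3)\,(a_n\otimes v_n+v_n\otimes a_n).$$
As $\cT(a_n\otimes a_n)=v_n$, it follows that
\begin{equation}\label{g}
g_n=\delta_nw_n-\delta_n^4\cB(v_n,v_n)-\cT H_n.
\end{equation}

The factors multiplying the cosines in $w_n$ and $H_n$ belong to $L^d$, do not depend on $\lambda$, and have spectrum in $\{|\xi|\leq2^{n+4}\}$. Hence $w_n$ and $H_n$ have spectrum in $\{\lambda/2\leq|\xi|\leq3\lambda\}$, and $\|H_n\|_{L^d}$ is bounded independently of $\lambda$. By \eqref{annulus}, we can fix $\lambda=\lambda_n$ so large that
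$$\|\cT H_n\|_{\B^0_{d,q}}\leq\|\cT H_n\|_{\B^0_{d,1}}\leq\frac1n.$$
For the other two terms of \eqref{g}, we combine \eqref{annulus}, \eqref{delta} and Lemma \ref{upper}:
\begin{align*}
\|\delta_nw_n\|_{\B^0_{d,q}}\leq\|\delta_nw_n\|_{\B^0_{d,1}}&\leq C\delta_n\|a_n\|_{L^d}\leq CL_n^{1/2}\,n^{\frac1d-\frac1{2q}},\\
\|\delta_n^4\cB(v_n,v_n)\|_{\B^0_{d,q}}&\leq C\delta_n^4\,n^{\frac1q}\leq CL_n^2\,n^{-\frac1q}.
\end{align*}
Both bounds tend to zero, the first because $q<\frac d2$. Therefore $g_n\to0$ in $\B^0_{d,q}$. Finally, $u_n\in\B^0_{d,q}$, and \eqref{delta} gives
$$\Big|\,\|u_n\|_{\B^0_{d,q}}-L_n\Big|\leq\|\delta_nw_n\|_{\B^0_{d,q}}\longrightarrow0.$$
Hence $\|u_n\|_{\B^0_{d,q}}\to L$. \eop

The two remarks below recover further features of the example in \cite{LYZ}, which are not part of the statement of Theorem \ref{lyz}.

\begin{remark}
For large $n$, the field $u_n$ is the unique small $L^d$ solution with datum $g_n$. Indeed, the kernel of $\cT$ is bounded by $C|x|^{1-d}$, so the Hardy--Littlewood--Sobolev inequality gives $\|\cB(u,v)\|_{L^d}\leq C\|u\|_{L^d}\|v\|_{L^d}$. This implies uniqueness in a small ball of $L^d$. It also gives
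$$\|u_n\|_{L^d}\leq\sqrt2\,\delta_n\|a_n\|_{L^d}+C\delta_n^2\|a_n\|_{L^d}^2\longrightarrow0.$$
\end{remark}

\begin{remark}
One can also arrange that $g_n\to0$ in $\B^0_{d,1}$. Fix an integer $M\geq q$, take $n$ so large that $\delta_n\leq1$, and put $V_1=\delta_n^2v_n$ and $V_{k+1}=V_1+\cB(V_k,V_k)$. Then $V_k$ has spectrum in $\{|\xi|\leq2^{n+k+2}\}$. By Lemma \ref{major}{\rm(i)} and induction,
$$|\widehat{V_k}|\leq C_k\delta_n^2m,\qquad |\widehat{V_{k+1}}-\widehat{V_k}|\leq C_k\delta_n^{2k+2}m.$$
Replace $\delta_n^2v_n$ by $V_M$ in $u_n$ and $H_n$, and choose $\lambda_n\geq2^{n+M+4}$ large as before. The term $\delta_n^4\cB(v_n,v_n)$ in \eqref{g} becomes $V_{M+1}-V_M$, and Lemma \ref{major}{\rm(ii)} gives
$$\|V_{M+1}-V_M\|_{\B^0_{d,1}}\leq C_M\delta_n^{2M+2}n\to0,\qquad \|V_M-V_1\|_{\B^0_{d,q}}\leq C_M\delta_n^4n^{1/q}\to0.$$
Thus $\|g_n\|_{\B^0_{d,1}}\to0$, while still $\|u_n\|_{\B^0_{d,q}}\to L$.
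\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Bha} R. Bhattacharya, L. Chen, S. Dobson, R. Guenther, C. Orum, M. Ossiander, E. Thomann, E. Waymire, Majorizing kernels and stochastic cascades with applications to incompressible Navier--Stokes equations, Trans. Amer. Math. Soc. 355 (2003), 5003--5040.

\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.

\bibitem{Chen} Z.-M. Chen, $L^n$ solutions of the stationary and nonstationary Navier--Stokes equations in $\R^n$, Pacific J. Math. 158 (1993), 293--303.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013), 377--407.

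\bibitem{F1} M. Fujii, Counter examples for bilinear estimates related to the two-dimensional stationary Navier--Stokes equation, arXiv:2304.08355.

\bibitem{F2} M. Fujii, Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane, Ann. PDE 10 (2024); arXiv:2304.08367.

\bibitem{F3} M. Fujii, Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces, arXiv:2602.19846.

\bibitem{F4} M. Fujii, Non-unique $L^2$ solutions to the stationary Navier--Stokes equations on the whole plane, arXiv:2608.17456.

\bibitem{FT} M. Fujii, H. Tsurumi, Asymptotic instability for the forced Navier--Stokes equations in critical Besov spaces, arXiv:2509.21272.

\bibitem{Jaw} B. Jawerth, Some observations on Besov and Lizorkin--Triebel spaces, Math. Scand. 40 (1977), 94--104.

\bibitem{KKS} K. Kaneko, H. Kozono, S. Shimizu, Stationary solution to the Navier--Stokes equations in the scaling invariant Besov space and its regularity, Indiana Univ. Math. J. 68 (2019), 857--880.

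\bibitem{LS} Y. Le Jan, A.-S. Sznitman, Stochastic cascades and 3-dimensional Navier--Stokes equations, Probab. Theory Related Fields 109 (1997), 343--366.

\bibitem{LYZ} J. Li, Y. Yu, W. Zhu, Ill-posedness for the stationary Navier--Stokes equations in critical Besov spaces, arXiv:2204.08295; journal version in SIAM J. Math. Anal. (2025).

\bibitem{Tsu} H. Tsurumi, Well-posedness and ill-posedness problems of the stationary Navier--Stokes equations in scaling invariant Besov spaces, Arch. Ration. Mech. Anal. 234 (2019), 911--923.

\bibitem{Wang} B. Wang, Ill-posedness for the Navier--Stokes equations in critical Besov spaces $\B^{-1}_{\infty,q}$, Adv. Math. 268 (2015), 350--372.

\bibitem{Yon} T. Yoneda, Ill-posedness of the 3D-Navier--Stokes equations in a generalized Besov space near $\mathrm{BMO}^{-1}$, J. Funct. Anal. 258 (2010), 3376--3387.

\end{thebibliography}
\end{document}
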